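\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Act}{\mathscr{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde{O}}

\title{A Short Proof of $\tO(T^{2/3})$ Regret for Adversarial\\ Profit Maximization in Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

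\begin{document}
\maketitle

\begin{abstract}
In repeated bilateral trade, a broker offers one price to a seller and another to a buyer, earns the difference if both accept, and is told only whether they traded. Br\"ustle, Di Gregorio, Fusco and Leonardi recently proved that a polynomial-time broker can guarantee regret $O(T^{2/3}\log^{7/3}T)$ against the best fixed pair of prices, even for adversarial valuations. Their proof passes through a stochastic estimation routine, a change of measure, an information inequality, and a minimax game solved in every round.

We give a short, elementary proof that needs none of these. The algorithm is exponential weights with an explicit estimator. It draws a pair of prices from its weights and, before posting it, resamples the seller price inside a small cell. For every valuation, this affects the trade probability in at most one cell, so exploration is almost free. The argument also improves the regret to $O(T^{2/3}\log^{5/3}T)$ and the running time from $\tO(T^5)$ to $\tO(T^{5/3})$.
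\end{abstract}

\section{Introduction}

In bilateral trade, a seller owns a good, a buyer wants it, and each has a private valuation for it \cite{MS83}. A broker can mediate by making a take-it-or-leave-it offer to each of them and keeping the spread. If a new pair of agents arrives in each of $T$ rounds, the broker faces a learning problem with two prices to tune and one bit of feedback per round.

With a single price, the optimal regret is $T^{2/3}$ up to logarithmic factors \cite{KL03}. Br\"ustle, Di Gregorio, Fusco and Leonardi \cite{BDFL26} showed that the second price does not change this exponent, even when an adversary chooses the valuations. In this paper we prove their theorem by a direct argument.

\subsection{Our Results}

We prove the following strengthening of \cite[Theorem~4.1]{BDFL26}, in the same model and against the same benchmark.

\begin{mainresult}[Adversarial setting]
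There is an algorithm with one-bit feedback whose regret on every valuation sequence is $O(T^{2/3}\log^{5/3}T)$. It runs in time $\tO(T^{5/3})$ and never posts a seller price above the buyer price.
\end{mainresult}

The exponent $2/3$ is optimal, since fixing the seller's valuation at zero gives one-sided pricing \cite{KL03}. The result also covers i.i.d.\ valuations with arbitrary correlation between the two agents. The faster rates that \cite{BDFL26} obtain for independent regular and monotone-hazard-rate distributions are separate theorems, which we do not revisit.

Our proof consists of four short lemmas and the usual analysis of exponential weights. It relies on no outside result. Table~\ref{tab:comparison} compares it with the original, which is the only other proof we know of.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
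 & Br\"ustle et al.\ \cite{BDFL26} & This paper\\
\midrule
Regret & $O(T^{2/3}\log^{7/3}T)$ & $O(T^{2/3}\log^{5/3}T)$\\
Running time & $\tO(T^5)$ & $\tO(T^{5/3})$\\
Cost of exploration & reference distribution, change of measure & one covariance\\
Estimation & recursive bisection, concentration bounds & one importance-weighted sum\\
Weight update & information inequality, inner minimax game & exponential weights\\
\bottomrule
\end{tabular}
\caption{The two proofs of the adversarial regret bound.}
\label{tab:comparison}
\end{table}

\subsection{Challenges}

A grid of mesh $1/K$ has about $K^2$ price pairs. A bandit algorithm on these pairs has regret about $\sqrt{K^2T}+T/K$, which is at best $T^{3/4}$. To reach $T^{2/3}$, the grid has to behave like $\tO(K)$ arms, so each observation must be shared among many pairs. There are two obstacles.

\paragraph{Paying for shared observations.}
The prices that are informative about many pairs may themselves be unprofitable. With i.i.d.\ valuations, one can restrict exploration to prices known to be nearly optimal. Against an adversary there is no distribution that certifies this. The proof in \cite{BDFL26} supplies one through minimax duality, and much of its machinery serves this purpose. We explore in a way that is cheap for each valuation separately.

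\paragraph{Bias at the comparator.}
Sharing observations introduces bias. A small bias on average over the learner's weights is not enough. The best pair in hindsight may have tiny weight for a long time, and the adversary can concentrate the error on it. We therefore need estimates that, in expectation, never undervalue any pair.

\subsection{Related work}

\paragraph{Learning in bilateral trade.}
Regret minimization in bilateral trade was first studied for gains from trade \cite{CCCFL24}. Profit has also been studied over richer classes of mechanisms \cite{DDFS26}. For posted prices and i.i.d.\ valuations, Castiglioni, Lunghi and Marchesi obtained regret $\tO(T^{3/4})$ from uniform estimation of the distribution function \cite{CLM26a}, then $\tO(T^{7/10})$ \cite{CLM26b}, and then $\tO(T^{2/3})$ \cite{CLM26c}. The last paper asks about the adversarial case, which is settled in \cite{BDFL26}.

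\paragraph{Dyadic decompositions.}
We take our combinatorial skeleton from the Localized Sampling Lemma of \cite{BDFL26}. It consists of a binary tree on seller prices, blocks of buyer prices at each node, one representative seller price per block, and a telescoping sum whose terms are monotone in the buyer price. A related decomposition through representatives appears in \cite{CLM26c}, and both descend from \cite{CLM26a,CLM26b}. In \cite{BDFL26,CLM26c}, representatives are chosen for their profit under a reference or estimated valuation distribution. We instead size the blocks by the learner's own weights and draw the representatives at random from those weights. This change, together with the estimator it allows, is what shortens the proof.

\paragraph{Estimators for exponential weights.}
The outer algorithm and the use of an optimistic bonus go back to Auer et al.\ \cite{ACFS02}. Adding a constant to the denominator of an importance weight is the implicit exploration of Koc\'ak et al.\ \cite{KNVM14}. Dividing by the cumulative weight on one side of an action, and bounding the variance by a harmonic sum, are familiar from feedback graphs \cite{ACGMMS17} and reserve-price optimization \cite{CGGG17}. The closest estimator we know is that of Zuo \cite{Zuo26}, for ordered experts with two observations per round. It also combines telescoping increments with a sampler that preserves the learner's marginals. Dai, Lin and Slivkins \cite{DLS26} use optimistic estimates for adversarial pricing with menus. These last two works concern a one-dimensional action space with richer feedback.

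\section{The Learning Model}\label{sec:model}

For a valuation pair $v=(s,b)\in[0,1]^2$ and a price pair $a=(p,q)\in[0,1]^2$, the trade bit and the profit are
\[
 z_v(a)=\ind{s\le p}\,\ind{q\le b},\qquad r_v(a)=(q-p)\,z_v(a).
\]
We call the two indicators the \emph{seller's decision} and the \emph{buyer's decision}. An adversary fixes $v_1,\dots,v_T$ in advance. In round $t$, the learner posts a pair $a_t$, earns $r_{v_t}(a_t)$, and observes only $z_{v_t}(a_t)$. Its regret is
\[
 R_T=\sup_{a\in[0,1]^2}\ \E\sum_{t=1}^T\bigl(r_{v_t}(a)-r_{v_t}(a_t)\bigr).
\]
As in \cite{BDFL26}, running time counts arithmetic operations on real numbers.

\paragraph{The grid.}
Let $K=2^h$ with $h\ge1$, and put
\[
 L=h+1,\qquad G=\{0,\tfrac1K,\dots,\tfrac{K-1}K\},\qquad \Act=\{(p,q)\in G^2:p\le q\}.
\]
Elements of $\Act$ are \emph{actions}, and a \emph{row} is the set of actions with a given buyer price. Restricting the comparator to $\Act$ costs at most $2T/K$ (Lemma~\ref{lem:grid}). For a distribution $w$ on $\Act$, we call $w(B)$ the \emph{weight} of a set $B$ and write $\ip wf=\sum_a w(a)f(a)$.

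\section{Technical Overview}

Let $w$ be the learner's current distribution on $\Act$. At each level $j=0,\dots,h$, we divide the seller prices into $2^j$ strips and divide each strip into cells. A cell either lies in one row or has weight at most $1/K$, and $O(K)$ cells per level suffice. Each cell draws a representative seller price from $w$ conditioned on the cell. Let $\phi_j(a)$ be the action $a$ with its seller price replaced by its representative at level $j$. The algorithm draws $A\sim w$ and a uniform level $J$, and posts $\phi_J(A)$.

\paragraph{Exploration is almost free.}
Within a cell, the replacement makes the two prices independent and keeps their marginals. The trade bit is a function of $p$ times a function of $q$. Its mean on a cell therefore changes only if both factors vary there. This happens in at most one cell, the one containing the corner of the trade region (Figure~\ref{fig:cut}). So the trade probability moves by at most $1/K$, whatever the valuation. Profit is a signed mixture of trade bits, and it moves by at most $3/K$.

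\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
 \fill[blue!12] (2.2,0) rectangle (6,2.3);
 \draw[blue!60!black,dashed] (2.2,0)--(2.2,2.3)--(6,2.3);
 \draw (0,0) rectangle (6,4);
 \foreach \x in {1.5,3,4.5} \draw (\x,0)--(\x,4);
 \foreach \y in {1.2,3.1} \draw (0,\y)--(1.5,\y);
 \foreach \y in {0.8,1.7,3.0} \draw (1.5,\y)--(3,\y);
 \foreach \y in {1.4,2.8,3.4} \draw (3,\y)--(4.5,\y);
 \draw (4.5,1.9)--(6,1.9);
 \draw[orange!85!black,line width=1.6pt] (1.5,1.7) rectangle (3,3.0);
 \fill (2.2,2.3) circle (1.8pt);
 \node[above] at (2.2,2.3) {\small $(s,b)$};
 \node[below] at (3,0) {\small seller price $p$};
 \node[rotate=90,above] at (0,2) {\small buyer price $q$};
\end{tikzpicture}
\caption{Some cells of one level. Trade occurs in the shaded region. Its boundary meets many cells, but both decisions vary only in the outlined one.}
\label{fig:cut}
\end{figure}

\paragraph{One-sided averages give optimism.}
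At the last level $\phi_h(a)=a$, so $z_v(a)$ is a telescoping sum of the increments $z_v(\phi_j(a))-z_v(\phi_{j-1}(a))$. Where both representatives are fixed, an increment is monotone in $q$, in a direction the learner knows. We estimate it by its $w$-average over the side of $a$ on which it is at least as large. This never underestimates, and it overestimates only in the corner cell. The variance is a harmonic sum, so each cell contributes only logarithmic factors. Exponential weights then has regret $\tO(T/K+\sqrt{KT})$, and $K\approx T^{1/3}$ gives the result.

\section{\texorpdfstring{$\tO(T^{2/3})$}{O(T\textasciicircum(2/3))} Regret for the Adversarial Setting}

\begin{theorem}[Regret bound]\label{thm:main}
For every $T\ge2$, Algorithm~\ref{alg:main} with suitable $K$ and $\gamma$ satisfies
\[
 R_T=O\bigl(T^{2/3}\log^{5/3}T\bigr)
\]
on every valuation sequence. It posts only actions in $\Act$ and takes time $\tO(T^{2/3})$ per round.
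\end{theorem}

Section~\ref{sec:algorithm} defines the algorithm, Section~\ref{sec:round} analyzes one round, and Section~\ref{sec:regret} sums over rounds.

\subsection{The adversarial algorithm}\label{sec:algorithm}

The following objects are rebuilt in each round from a distribution $w$ on $\Act$ with full support.

\paragraph{Cells.}
For $j=0,\dots,h$, divide $G$ into $2^j$ intervals of $K/2^j$ consecutive prices. For each such interval $I$, the actions with seller price in $I$ form a \emph{strip} of level $j$. A \emph{cell} of this strip is a nonempty set $(I\times D)\cap\Act$, where $D$ is an interval of $G$. The cell is \emph{light} if it is a full rectangle $I\times D\subseteq\Act$ of weight at most $1/K$.

Let $\cH_0=\cP_0$ be the partition of $\Act$ into rows. For $j=1,\dots,h$, define two partitions of $\Act$ into cells of level $j$.
\begin{itemize}[itemsep=2pt]
\item \emph{Split.} $\cH_j$ consists of the nonempty intersections of the cells of $\cP_{j-1}$ with the strips of level $j$.
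\item \emph{Merge.} Start from $\cH_j$. As long as two adjacent cells of the same strip have a light union, replace them by that union. The result is $\cP_j$.
\end{itemize}
Thus $\cH_j$ refines both $\cP_{j-1}$ and $\cP_j$. Halves of light cells are light, and merging creates only light cells. By induction,
\begin{equation}\label{eq:invariant}
 \text{every cell of $\cH_j$ or $\cP_j$ is light or lies in a single row.}
\end{equation}

\paragraph{Representatives.}
Independently for each level $j$ and each $B\in\cP_j$, draw an action from $w(\cdot\mid B)$. Let $\pi_j(a)$ denote its seller price, for all $a\in B$. For $a=(p,q)$, put
\[
 \phi_j(a)=(\pi_j(a),q).
\]
By \eqref{eq:invariant}, $\phi_j(a)$ lies in the same cell of $\cP_j$ as $a$, and in particular in $\Act$. A strip of level $h$ has one seller price, so $\phi_h(a)=a$.

\paragraph{Averaging sets.}
Let $C$ be the cell of $\cH_j$ containing $a=(p,q)$, and define
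\[
 U_j(a)=
 \begin{cases}
 \{(p',q')\in C:q'\le q\}&\text{if $j=0$ or $\pi_j(a)\ge\pi_{j-1}(a)$},\\
 \{(p',q')\in C:q'\ge q\}&\text{otherwise}.
 \end{cases}
\]
For $j\ge1$, both $\pi_j$ and $\pi_{j-1}$ are constant on $C$. Hence the same case applies to all of $C$.

\begin{algorithm}[ht]
\caption{Exponential weights with resampled seller prices}\label{alg:main}
\begin{algorithmic}[1]
\Require Horizon $T$, resolution $K=2^h$, parameter $\gamma\in(0,1]$
\State Set $\eta=\gamma/(2L)$ and let $w_1$ be uniform on $\Act$
\For{$t=1,\dots,T$}
 \State Build the cells, representatives and averaging sets for $w=w_t$
 \State Independently draw $A\sim w$ and a uniform level $J\in\{0,\dots,h\}$
 \State Post $a_t=\phi_J(A)$ and observe the trade bit $Z$
 \State For $j=0,\dots,h$, set $\hat d_j=LZ\,\bigl(\ind{J=j}-\ind{J=j-1}\bigr)$
 \State For every $a=(p,q)\in\Act$, set
 \[
  \hat z(a)=\sum_{j=0}^h\frac{\hat d_j\,\ind{A\in U_j(a)}+\gamma}{w(U_j(a))+\gamma},
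  \qquad \hat r_t(a)=(q-p)\,\hat z(a)
 \]
 \State Set $w_{t+1}(a)\propto w_t(a)\exp(\eta\,\hat r_t(a))$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of one round}\label{sec:round}

Fix a round and condition on the past. This fixes $w$, the partitions, and the valuation $v=(s,b)$.

\subsubsection{The cost of exploration}

Say that a valuation \emph{cuts} a cell if neither the seller's decision nor the buyer's decision is constant on it. Let $X_j(v)$ be the union of the cells of $\cP_j$ that $v$ cuts.

\begin{lemma}[Cells]\label{lem:cells}
For every level $j$, we have $|\cH_j|\le6K$. Moreover, $w(X_j(u))\le1/K$ for every valuation $u\in[0,1]^2$.
\end{lemma}

\begin{proof}
We have $|\cH_0|=|\cP_0|=K$ and $|\cH_j|\le2|\cP_{j-1}|$, so it suffices to show $|\cP_j|\le3K$ for $j\ge1$. Consider a strip of level $j$ with seller prices $I$ and weight $\omega$. It has $|I|-1$ incomplete rows, those with $\min I\le q<\max I$, and by \eqref{eq:invariant} each is a cell. Its other $m$ cells are full rectangles stacked on one another. Since merging has stopped, any two adjacent ones have total weight above $1/K$. Hence $\lfloor m/2\rfloor\le K\omega$, and the strip has at most $|I|+2K\omega$ cells. Summing over strips gives $3K$.

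The seller's decision is a threshold function of $p$, so it varies in at most one strip. The buyer's decision is a threshold function of $q$, so it varies in at most one cell of that strip. Such a cell meets two rows, and is therefore light by \eqref{eq:invariant}.
\end{proof}

\begin{lemma}[Resampling]\label{lem:resampling}
The posted action satisfies $\E\,r_v(a_t)\ge\ip w{r_v}-3/K$.
\end{lemma}

\begin{proof}
It suffices to prove this given $J=j$. For any valuation $u=(s',b')$, let
\[
 \delta(u)=\E\bigl[z_u(A)-z_u(\phi_j(A))\bigr],
\]
where the expectation is over $A$ and the representatives. Given $A\in B$, the two prices of $\phi_j(A)$ come from two independent draws from $w(\cdot\mid B)$. Therefore
\[
 \delta(u)=\sum_{B\in\cP_j}w(B)\,\operatorname{Cov}_{(p,q)\sim w(\cdot\mid B)}\bigl(\ind{s'\le p},\ind{q\le b'}\bigr).
\]
Each covariance lies in $[-1,1]$ and vanishes unless $u$ cuts $B$. By Lemma~\ref{lem:cells}, $|\delta(u)|\le1/K$ for all $u$.

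Multiplying the identity $q-p=1-\int_0^1\ind{x\le p}\,dx-\int_0^1\ind{q\le x}\,dx$ by $z_v(p,q)$ gives
\[
 r_v=z_{(s,b)}-\int_0^1z_{(\max\{s,x\},\,b)}\,dx-\int_0^1z_{(s,\,\min\{b,x\})}\,dx .
\]
Applying the bound on $\delta$ to each of the three terms yields $\E[r_v(A)-r_v(\phi_j(A))]\le3/K$.
\end{proof}

\subsubsection{Bias and variance}

The next two lemmas hold for every realization of the representatives. We fix one, and take expectations over $A$ and $J$ only. Both the bias and the variance are controlled by
\[
 S(a)=\sum_{j=0}^h\frac1{w(U_j(a))+\gamma}.
\]

\begin{lemma}[Harmonic sum]\label{lem:harmonic}
We have $\ip wS\le V$, where $V=6KL\ln(1+1/\gamma)$.
\end{lemma}

\begin{proof}
Fix $j$ and $C\in\cH_j$. List the actions $c_1,\dots,c_n$ of $C$ by increasing buyer price if the first case in the definition of $U_j$ applies, and by decreasing buyer price otherwise. Then $U_j(c_i)\supseteq\{c_1,\dots,c_i\}$. With $x_i=w(c_1)+\dots+w(c_i)$ and $x_0=0$,
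\[
 \sum_{a\in C}\frac{w(a)}{w(U_j(a))+\gamma}\le\sum_{i=1}^n\frac{x_i-x_{i-1}}{x_i+\gamma}\le\int_0^1\frac{dx}{x+\gamma}=\ln(1+1/\gamma).
\]
By Lemma~\ref{lem:cells}, there are at most $6KL$ pairs $(j,C)$.
\end{proof}

\begin{lemma}[Estimator]\label{lem:estimator}
For every $a\in\Act$:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item $0\le\E\,\hat z(a)-z_v(a)\le2\gamma S(a)+\sum_{j=0}^{h-1}\ind{a\in X_j(v)}$;
\item $\hat z(a)\le2L/\gamma$ always, and $\E\,\hat z(a)^2\le6L\,S(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define the increments $d_0(a)=z_v(\phi_0(a))$ and, for $j\ge1$ and $a=(p,q)$,
\begin{equation}\label{eq:increment}
 d_j(a)=z_v(\phi_j(a))-z_v(\phi_{j-1}(a))
 =\bigl(\ind{s\le\pi_j(a)}-\ind{s\le\pi_{j-1}(a)}\bigr)\,\ind{q\le b}.
\end{equation}
They lie in $[-1,1]$ and sum to $z_v(\phi_h(a))=z_v(a)$. With $X_{-1}(v)=\emptyset$, we claim that
\begin{equation}\label{eq:monotone}
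 0\le d_j(a')-d_j(a)\le\ind{a\in X_{j-1}(v)}\qquad\text{for all }a'\in U_j(a).
\end{equation}
For $j=0$ this holds because $d_0$ is constant on each row. For $j\ge1$, the first factor in \eqref{eq:increment} is the same at $a$ and at $a'=(p',q')$. If it equals $1$, then $\pi_j(a)>\pi_{j-1}(a)$ and so $q'\le q$. If it equals $-1$, then $\pi_j(a)<\pi_{j-1}(a)$ and so $q'\ge q$. In all cases, $d_j(a')-d_j(a)\in\{0,1\}$.

Suppose that this difference is $1$, and let $B$ be the cell of $\cP_{j-1}$ containing $a$ and $a'$. The buyer's decision differs between $a$ and $a'$. The seller's decision differs between $\phi_j(a)$ and $\phi_{j-1}(a)$. These two actions also belong to $B$, since they share with $a$ both its row and its strip of level $j-1$. So $v$ cuts $B$, which proves \eqref{eq:monotone}.

Since $J$ is uniform on $L$ values and $Z=z_v(\phi_J(A))$, we have $\E[\hat d_j\mid A]=d_j(A)$. Consequently,
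\[
 \E\,\hat z(a)-z_v(a)=\sum_{j=0}^h
 \frac{\sum_{a'\in U_j(a)}w(a')\bigl(d_j(a')-d_j(a)\bigr)+\gamma\bigl(1-d_j(a)\bigr)}{w(U_j(a))+\gamma}.
\]
Now apply \eqref{eq:monotone} and $0\le1-d_j(a)\le2$.

\smallskip
(ii) Write $\hat z(a)=\sum_jY_j+\gamma S(a)$, where $Y_j=\hat d_j\ind{A\in U_j(a)}/(w(U_j(a))+\gamma)$. Only $Y_J\ge0$ and (if $J<h$) $Y_{J+1}\le0$ can be nonzero. Hence $\sum_jY_j\le L/\gamma$ and $(\sum_jY_j)^2\le\sum_jY_j^2$. Also $\gamma S(a)\le L$, which gives the first bound. Since $\hat d_j^{\,2}\le L^2\,\ind{J\in\{j-1,j\}}$ and $J$ is independent of $A$,
\[
 \E\,Y_j^2\le\frac{2L\,w(U_j(a))}{(w(U_j(a))+\gamma)^2}\le\frac{2L}{w(U_j(a))+\gamma}.
\]
Therefore $\E\,\hat z(a)^2\le2\sum_j\E\,Y_j^2+2(\gamma S(a))^2\le4L\,S(a)+2L\gamma\,S(a)\le6L\,S(a)$.
\end{proof}

\subsection{Proving the regret bound}\label{sec:regret}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r_t=r_{v_t}$, and let $\E_t$ denote expectation given the rounds before $t$. Every action has $0\le q-p\le1$, so Lemma~\ref{lem:estimator} transfers from $\hat z$ to $\hat r_t$. It gives $\eta\,\hat r_t(a)\le1$ and $\E_t\,\hat r_t(a)\ge r_t(a)$ for all $a\in\Act$. Averaging its other two bounds over $a\sim w_t$, and using Lemmas~\ref{lem:cells}, \ref{lem:resampling} and~\ref{lem:harmonic}, we get
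\begin{align*}
 \E_t\ip{w_t}{\hat r_t}&\le\ip{w_t}{r_t}+2\gamma V+\frac hK
 \le\E_t\,r_t(a_t)+2\gamma V+\frac{h+3}K,\\
 \eta\,\E_t\ip{w_t}{\hat r_t^{\,2}}&\le6\eta LV=3\gamma V.
\end{align*}
For any $a\in\Act$, the exponential-weights inequality (Lemma~\ref{lem:hedge}) now gives
\begin{align*}
 \E\sum_{t=1}^Tr_t(a)\le\E\sum_{t=1}^T\hat r_t(a)
 &\le\frac{\ln|\Act|}\eta+\E\sum_{t=1}^T\Bigl(\ip{w_t}{\hat r_t}+\eta\ip{w_t}{\hat r_t^{\,2}}\Bigr)\\
 &\le\frac{4L\ln K}\gamma+\E\sum_{t=1}^Tr_t(a_t)+5\gamma VT+\frac{(h+3)T}K .
\end{align*}
Add the discretization error $2T/K$ from Lemma~\ref{lem:grid}, and choose $\gamma=1/\sqrt{KT}$. Then
\[
 R_T\le\frac{(h+5)T}K+L\sqrt{KT}\,\Bigl(4\ln K+30\ln\bigl(1+\sqrt{KT}\bigr)\Bigr).
\]
Let $K$ be the least power of two that is at least $(T/\ln^2T)^{1/3}$. Since $T>\ln^2T$, we have $K\ge2$. The two terms are $O(T\log T/K)$ and $O(\sqrt{KT}\log^2T)$, and both are $O(T^{2/3}\log^{5/3}T)$.

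It remains to bound the running time. At each level, the merging takes one upward sweep through every strip, and the weights $w(U_j(a))$ are prefix sums within cells. These steps, the sampling, and the level's contribution to $\hat z$ take $O(K^2)$ operations. A round therefore takes time $O(K^2L)=\tO(T^{2/3})$.
\end{proof}

\begin{remark}
The proof uses only that $v_t$ is determined before the learner's random draws in round $t$. The same bound on $R_T$, with the supremum outside the expectation as in Section~\ref{sec:model}, thus holds when $v_t$ is random or depends on the earlier rounds.
\end{remark}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system. It has not been refereed or formally verified.

\appendix
\section{Appendix}

The two facts below are standard; see \cite{KL03,BDFL26} for the first and \cite{ACFS02} for the second. We include their proofs to keep the paper self-contained.

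\subsection{The Discretization Lemma}

\begin{lemma}\label{lem:grid}
For every $a\in[0,1]^2$ there is $a'\in\Act$ such that $r_v(a)\le r_v(a')+2/K$ for all valuations $v$.
\end{lemma}

\begin{proof}
Let $a=(p,q)$. If $q-p\le2/K$, take $a'=(0,0)$. Otherwise, round $p$ up to $p'\in G$ and $q$ down to $q'\in G$. Each price moves by at most $1/K$, so $q'-p'\ge q-p-2/K>0$. Thus $a'=(p',q')$ is an action with nonnegative profit, and every valuation that trades at $a$ also trades at $a'$.
\end{proof}

\subsection{The Exponential-Weights Inequality}

\begin{lemma}\label{lem:hedge}
Let $\eta>0$, and let $g_1,\dots,g_T:\Act\to\mathbb R$ satisfy $\eta g_t\le1$. If $w_1$ is uniform and $w_{t+1}\propto w_te^{\eta g_t}$, then for every $a\in\Act$,
\[
 \sum_{t=1}^Tg_t(a)\le\frac{\ln|\Act|}\eta+\sum_{t=1}^T\Bigl(\ip{w_t}{g_t}+\eta\ip{w_t}{g_t^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Using $e^x\le1+x+x^2$ for $x\le1$ and then $\ln(1+y)\le y$, we get
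\[
 \ln\frac{w_{t+1}(a)}{w_t(a)}=\eta g_t(a)-\ln\ip{w_t}{e^{\eta g_t}}
 \ge\eta g_t(a)-\eta\ip{w_t}{g_t}-\eta^2\ip{w_t}{g_t^2}.
\]
Summed over $t$, the left side equals $\ln(w_{T+1}(a)/w_1(a))\le\ln|\Act|$.
\end{proof}

\end{document}
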